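\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[initials]{amsrefs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand*{\C}{\mathcal C}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title{Generalized persistence and finite presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Hyry and Klemetti that characterizes finitely presented persistence modules over a weakly bounded, mub-complete poset. A single lemma on generators is applied twice, first to the module and then to its module of relations. The coefficient ring need not be commutative. Furthermore, we show that the hypotheses on the poset are necessary.
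\end{abstract}

\maketitle

\section{Introduction}

Persistent homology turns a filtered space into a diagram of modules, called a persistence module. To compute with such a diagram, one needs to describe it by finitely many generators and relations. For diagrams indexed by $\mathbb N$ or $\mathbb N^n$, the work of Carlsson and Zomorodian (\cite{Zomorodian}, \cite{Carlsson}) places this problem in the theory of graded modules over a polynomial ring. For a general indexing poset, one would like to recognize finite presentation directly from the maps in the diagram. Hyry and Klemetti found such a criterion in~\cite{Hyry}*{Thm.~4.15}. The purpose of this article is to give a simpler proof of it.

Let us describe their result. Let $\C$ be a poset and $R$ a ring. An $R\C$-module is a functor $M$ from $\C$ to $R$-modules. It is $S$-determined, for a subset $S\subseteq\C$, if it vanishes at the points having no element of $S$ below them, and $M(c\leq d)$ is invertible whenever the same elements of $S$ lie below $c$ and below $d$. Suppose that every non-empty finite subset of $\C$ has only finitely many minimal upper bounds, and that each of its upper bounds lies above a minimal one. The theorem, which is Theorem~\ref{main} below, then states that $M$ is finitely presented if and only if every $M(c)$ is finitely presented and $M$ is $S$-determined for a finite set $S$.

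The proof in~\cite{Hyry} shows that $M$ is the left Kan extension of its restriction to a finite subset. It relies on a criterion of Djament~\cite{Djament}*{Prop.~2.14}, on the sets of births and deaths, on splitting functors and a version of Nakayama's lemma, and on an analysis of the elements of certain colimits (see~\cite{Hyry}*{Prop.~3.2, 3.9, 3.17, 3.22 and 4.12}).

We need none of these tools, because \emph{the relations of a determined module again form a determined module}. Write $\hat S$ for the set of minimal upper bounds of non-empty subsets of $S$. An $S$-determined module $M$ is generated at the points of $\hat S$ (Lemma~\ref{generators}), so it is a quotient of a free module $F$ with generators there. Both $F$ and $M$ are $\hat S$-determined, and hence so is the kernel of $F\rightarrow M$. By the same lemma, this kernel is generated at the points of $\hat{\hat S}$. This is the whole argument. It also explains why the operation $S\mapsto\hat S$ occurs exactly twice in~\cite{Hyry}*{Cor.~4.13}: once for the generators and once for the relations.

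Several ingredients come from earlier work. The sets $\hat S$ and $\hat{\hat S}$ are those of Hyry and Klemetti. The choice of a minimal upper bound in Lemma~\ref{generators} is their construction of a frame~\cite{Hyry}*{Lemma~4.11}, a notion due to Corbet and Kerber~\cite{Corbet}. They also cover a module and then a kernel by free modules in~\cite{Hyry}*{Prop.~3.4}, where the module is already assumed to be a Kan extension. For $\C=\mathbb N$, Corbet and Kerber pull relations of large degree back along isomorphisms~\cite{Corbet}*{Sect.~3}, which is a special case of our use of the kernel. Stability of tameness conditions under kernels and cokernels is also familiar from Miller's theory of finite encodings~\cite{Miller}. Our contribution is to notice that this stability reduces the theorem to a statement about generators. We know of no earlier proof along these lines; the sequel~\cite{Hyry2}, which treats join-semilattices, invokes~\cite{Hyry}*{Cor.~4.13}. Finally, up to reversing the order, our condition on $\C$ is the one under which Krause and Stoye~\cite{Krause} show that the finitely presented representations over a field form an Abelian category.

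No result from these articles is used in our proofs. References to~\cite{Hyry} follow the numbering of the version of February 2021.

\section{Modules over a poset}

Throughout, $\C$ is a poset and $R$ is a ring with identity, not necessarily commutative. All $R$-modules are left modules. Morphisms of $R\C$-modules are natural transformations, and their kernels and cokernels are formed pointwise. For $c\in\C$ we put ${\downarrow}c:=\{d\in\C\mid d\leq c\}$.

\subsection{Free modules}

For $s\in\C$, let $P_s:=R[\Mor_\C(s,-)]$. Thus $P_s(c)=R$ if $s\leq c$ and $P_s(c)=0$ otherwise, with identity maps between the copies of $R$. An element $x\in M(s)$ determines a unique morphism $P_s\rightarrow M$ sending $1\in P_s(s)$ to $x$.

A direct sum of copies of the modules $P_s$, with $s$ in a given subset $S\subseteq\C$, is called \emph{free over $S$}. It is \emph{finite free} if there are finitely many summands, and its values are then free $R$-modules of finite rank. An $R\C$-module is \emph{finitely generated} if it is a quotient of a finite free module, and \emph{finitely presented} if it is the cokernel of a morphism of finite free modules.

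We recall a textbook fact about $R$-modules, together with its proof.

\begin{remark}\label{schanuel}
If $A$ is a finitely presented $R$-module, then every surjection $p\colon R^n\rightarrow A$ has a finitely generated kernel. Indeed, take an exact sequence $R^m\xrightarrow{u}R^k\xrightarrow{q}A\rightarrow0$, and choose linear maps $\alpha\colon R^k\rightarrow R^n$ and $\beta\colon R^n\rightarrow R^k$ with $p\alpha=q$ and $q\beta=p$. Then $\Ker p=\Img(\alpha u)+\Img(\id-\alpha\beta)$, since $p$ kills both summands and $p(x)=0$ implies $\beta(x)\in\Img u$.
\end{remark}

\subsection{\texorpdfstring{$S$}{S}-determined modules}

\begin{definition}[\cite{Hyry}*{Def.~4.1}]\label{determined}
Let $S\subseteq\C$. An $R\C$-module $M$ is \emph{$S$-determined} if
\begin{itemize}
\item[a)] $M(c)=0$ whenever $S\cap{\downarrow}c=\emptyset$;
\item[b)] $M(c\leq d)$ is an isomorphism whenever $c\leq d$ and $S\cap{\downarrow}c=S\cap{\downarrow}d$.
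\end{itemize}
\end{definition}

Such a module is also $T$-determined for every $T\supseteq S$, as one sees by intersecting $T\cap{\downarrow}c$ and $T\cap{\downarrow}d$ with $S$.

\begin{lemma}\label{closure}
Free modules over $S$ are $S$-determined. So are the kernel and the cokernel of any morphism $f\colon N\rightarrow M$ between $S$-determined modules.
\end{lemma}

\begin{proof}
For $s\in S$, the module $P_s$ is $R$ or $0$ at $c$ according to whether or not $s\in S\cap{\downarrow}c$. Hence $P_s$ satisfies a) and b), and these conditions pass to direct sums.

If $N(c)=M(c)=0$, then $\Ker f_c=\Coker f_c=0$. If $N(c\leq d)$ and $M(c\leq d)$ are isomorphisms, then by naturality they identify $f_c$ with $f_d$, and so induce isomorphisms $\Ker f_c\rightarrow\Ker f_d$ and $\Coker f_c\rightarrow\Coker f_d$.
\end{proof}

\section{Presentations of determined modules}

\subsection{Generators at minimal upper bounds}

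\begin{definition}\label{poset}
We call $\C$
\begin{itemize}
\item \emph{weakly bounded from above} if each non-empty finite subset has only finitely many minimal upper bounds;
\item \emph{mub-complete} if each upper bound of a non-empty finite subset lies above a minimal upper bound of that subset.
\end{itemize}
\end{definition}

In~\cite{Hyry}*{Def.~4.5} the first condition is stated for all finite subsets. We will not need it for the empty set.

\begin{notation}
For a finite subset $S\subseteq\C$, let $\hat S$ consist of all minimal upper bounds of all non-empty subsets of $S$. One-element subsets show that $S\subseteq\hat S$. The set $\hat S$ is finite when $\C$ is weakly bounded from above.
\end{notation}

\begin{lemma}\label{generators}
Assume that $\C$ is mub-complete and weakly bounded from above. Let $S\subseteq\C$ be finite, and let $M$ be an $S$-determined $R\C$-module whose values are finitely generated. Then there is an epimorphism $F\rightarrow M$ with $F$ finite free over $\hat S$.
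\end{lemma}

\begin{proof}
Choose finitely many generators of $M(s)$ for each $s$ in the finite set $\hat S$. They define a morphism $f\colon F\rightarrow M$, with $F$ finite free over $\hat S$, such that $f_s$ is surjective for all $s\in\hat S$.

Let $c\in\C$. If $S\cap{\downarrow}c=\emptyset$, then $M(c)=0$. Otherwise $S\cap{\downarrow}c$ has a minimal upper bound $s\leq c$, by mub-completeness. Then $s\in\hat S$ and $S\cap{\downarrow}s=S\cap{\downarrow}c$, so $M(s\leq c)$ is an isomorphism. Therefore
\[
f_c\circ F(s\leq c)=M(s\leq c)\circ f_s
\]
is surjective. In both cases $f_c$ is surjective.
\end{proof}

\subsection{Finitely presented \texorpdfstring{$R\C$}{RC}-modules}

We can now prove the theorem of Hyry and Klemetti.

\begin{theorem}\label{main}
Over any poset $\C$, a finitely presented $R\C$-module $M$ has the following properties:
\begin{itemize}
\item[1)] every $M(c)$ is a finitely presented $R$-module;
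\item[2)] there is a finite subset $S\subseteq\C$ for which $M$ is $S$-determined.
\end{itemize}
Conversely, when $\C$ is mub-complete and weakly bounded from above, every $R\C$-module with properties 1) and 2) is finitely presented.
\end{theorem}

\begin{proof}
Let $M$ be the cokernel of a morphism $F_1\rightarrow F_0$ of finite free modules. Evaluation at $c$ gives 1). Both $F_0$ and $F_1$ are free over some finite set $S$, so Lemma~\ref{closure} gives 2).

For the converse, Lemma~\ref{generators} provides an exact sequence
\[
0\rightarrow K\rightarrow F_0\rightarrow M\rightarrow0
\]
with $F_0$ finite free over $\hat S$. Since $F_0$ and $M$ are $\hat S$-determined, so is $K$, by Lemma~\ref{closure}. Each $K(c)$ is finitely generated by 1) and Remark~\ref{schanuel}. We may thus apply Lemma~\ref{generators} to $K$ and $\hat S$, obtaining an epimorphism $F_1\rightarrow K$ with $F_1$ finite free over $\hat{\hat S}$. Then $F_1\rightarrow F_0\rightarrow M\rightarrow0$ is a finite presentation.
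\end{proof}

\begin{remark}
Suppose that we drop 1) and allow infinite generating sets in Lemma~\ref{generators}. The same proof then presents any $S$-determined module, with $S$ finite, as the cokernel of a morphism of free modules over $\hat{\hat S}$. This recovers~\cite{Hyry}*{Cor.~4.13} as well.
\end{remark}

\subsection{Sharpness}

The proof of Theorem~\ref{main} is complete. We close by showing that neither the hypotheses on $\C$ nor the second passage to minimal upper bounds can be avoided. Assume that $R\neq0$. For an upward closed subset $U\subseteq\C$, let $R_U$ be the $R\C$-module equal to $R$ on $U$ and to $0$ elsewhere, with identity maps within $U$.

\begin{proposition}\label{necessary}
If every $R\C$-module with properties 1) and 2) of Theorem~\ref{main} is finitely generated, then $\C$ is mub-complete and weakly bounded from above in the sense of Definition~\ref{poset}.
\end{proposition}

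\begin{proof}
Let $S\subseteq\C$ be finite and non-empty, and let $U$ be its set of upper bounds. Since $c\in U$ if and only if $S\cap{\downarrow}c=S$, the module $R_U$ is $S$-determined. It also has property 1), so there is an epimorphism $F\rightarrow R_U$ with $F$ free over a finite set $T$. Summands $P_t$ with $t\notin U$ map to zero, so we may assume that $T\subseteq U$. For $c\in U$ we have $F(c)\neq0$, which means that $c$ lies above an element of $T$. Hence the minimal elements of $U$ are those of the finite set $T$, and every element of $U$ lies above one of them.
\end{proof}

\begin{example}
Let $\C=\{a,b,u,v,w\}$, with the order generated by $a<u$, $a<v$, $b<u$, $b<v$, $u<w$ and $v<w$. For $S=\{a,b\}$ we have $\hat S=\{a,b,u,v\}$ and $\hat{\hat S}=\C$. The module $M:=R_{\{u,v,w\}}$ is $S$-determined, but it is not the cokernel of a morphism $F_1\rightarrow F_0$ of free modules over $\hat S$.

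Indeed, let $N:=P_u\oplus P_v$, and let $g\colon N\rightarrow M$ send both generators to $1$. This is an isomorphism at every point of $\hat S$, so $\Hom(F_i,N)\rightarrow\Hom(F_i,M)$ would be bijective for $i=0,1$. Passing to kernels, $\Hom(M,N)\rightarrow\Hom(M,M)$ would be bijective, and $g$ would have a section $h$. Naturality along $u\leq w$ gives $h_w(1)=(1,0)$, whereas naturality along $v\leq w$ gives $h_w(1)=(0,1)$. This is a contradiction.
\end{example}

\end{document}
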